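\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}

\title{Inscribing non-smooth knots with regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any simple closed curve in a metric space and any $n\ge3$, all but at most two points of the curve are vertices of inscribed $n$-gons with equal sides. This proves a conjecture of Wu, and the number two is best possible for every $n$. More generally, a list of side ratios occurs on every simple closed curve in every Euclidean space if and only if its largest entry is repeated. We also construct a knot in $\R^3$ which contains no triangle similar to a certain isosceles triangle.
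\end{abstract}

\maketitle

A \emph{knot} in this note is a continuous injective map $K$ from $S^1=\R/\Z$ to a metric space. We write $d(s,t)$ for the distance from $K(s)$ to $K(t)$. Let $a=(a_1,\dots,a_n)$ be a list of $n\ge3$ positive numbers. An \emph{$a$-polygon inscribing $K$} is a sequence $t_1<\dots<t_n<t_{n+1}=t_1+1$ such that the $n$ numbers $d(t_i,t_{i+1})/a_i$ are equal and positive. Its vertices are the $t_i$, or their images on $K$. When all the $a_i$ are equal it is called a \emph{regular $n$-gon}.

Wu \cite{Wu} proved that each point of a smooth knot in $\R^3$ is a vertex of a regular $n$-gon. He conjectured that a knot which is merely continuous still has a regular $n$-gon somewhere \cite[Conjecture 7]{Wu}. Xu and Zhou \cite{XZ} extended his theorem to every $a$ in which each entry is less than the sum of the others, at any point where a knot in $\R^m$ has a nonzero derivative. They asked whether such $a$-polygons exist on every knot. See \cite{Mi,Ma,GR} for related work.

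The results we know of for arbitrary curves concern triangles, or rhombi in the plane \cite{Fu}. Meyerson \cite{Me} showed that all but at most two points of a plane Jordan curve are vertices of inscribed equilateral triangles, and Schwartz \cite{Sc} extended this to uncountably many shapes depending on the curve. A plane Jordan curve contains a triangle of any given shape \cite{Me,KK}, and the vertices of such triangles are dense \cite{Ni}. For the existence of an equilateral triangle in a general metric, see Matschke \cite{Ma}.

We prove Wu's conjecture, with the optimal conclusion about base points. Theorem \ref{ratios} then determines which side ratios occur on all knots, and Theorem \ref{space} answers the question of Xu and Zhou negatively in $\R^3$ for every $n$.

The first proof starts from the fact that on a smooth knot the polygons form a one-parameter family going once around the knot; compare \cite{Ma}. On a general knot they might all shrink to points. However, a small polygon has a distinguished edge, the one which spans almost the whole knot, and three non-vertices prevent this edge from changing along the family. (Three points serve as barriers in a similar way in \cite[\S2.2]{Sc}.) A comparison with a longest chord, a device also used in \cite{GR}, then shows that the distinguished edge is longer than its neighbors. The only tool needed is the mod 2 degree \cite{GP}.

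\begin{theorem}\label{main}
Let $K$ be a knot in a metric space, and let $n\ge3$. Then all but at most two points of $K$ are vertices of regular $n$-gons inscribing $K$. For every $n\ge3$ there is a knot in $\R^3$ on which two points are not such vertices.
\end{theorem}

\begin{proof}
For later use we allow an arbitrary list $a$, and a continuous map $K$ which need not be injective. Call $p\in S^1$ \emph{exceptional} if $d(p,t)>0$ for all $t\ne p$ in $S^1$, and $p$ is not a vertex of any $a$-polygon.

Let $X$ be the space of nondecreasing real sequences $t=(t_j)_{j\in\Z}$ with $t_{j+n}=t_j+1$, modulo adding the same integer to all terms. Put
$$g_j=t_{j+1}-t_j,\qquad y_j=d(t_j,t_{j+1})/a_j,$$
the indices of $a$, $g$ and $y$ being read modulo $n$. The coordinates $(t_1,g)$ identify $X$ with the product of $S^1$ and an $(n-1)$-simplex. Say that $t$ is \emph{$i$-short} if the $y_j$ with $j\ne i$ have a common value and $y_i$ is smaller than that value.

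\begin{lemma}\label{key}
Let $p,q,r$ be distinct exceptional points, and let $z\ne p$ be a point of $S^1$. Then there is an index $i$ for which $X$ contains both an $i$-short point with $(t_i,t_{i+1})=(z,p)$ in $S^1\times S^1$ and an $i$-short point with $(t_i,t_{i+1})=(p,z)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto the hyperplane $V$ of vectors with coordinate sum zero, and put $f=\Pi\circ y:X\to V$. Let $R_i$ be the closed ray from $0$ through $-\Pi(e_i)$. A vector projects into $R_i$ exactly when its coordinates other than the $i$th have a common value and the $i$th is at most that value.

The slice $S_j=\{t\in X: t_j=p\}$ is an $(n-1)$-simplex with barycentric coordinates $g$. Let $\ell\in(0,1)$ be the length of the positively oriented arc from $p$ to $z$, and consider the smaller simplices
$$B_i^+=\{t\in S_{i+1}: g_i\ge1-\ell\},\qquad B_i^-=\{t\in S_i: g_i\ge\ell\}.$$
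The boundary of $B_i^\pm$ consists of the faces $g_j=0$, $j\ne i$, and one more face $C_i^\pm$. On $C_i^+$ we have $(t_i,t_{i+1})=(z,p)$, and on $C_i^-$ we have $(t_i,t_{i+1})=(p,z)$. Suppose that the lemma fails. For each $i$ choose a sign such that $C_i^\pm$ has no $i$-short point, and write $B_i$ and $C_i$ for the chosen simplex and face.

Suppose $f(t)=0$ and some $t_j$ equals a point $x\in\{p,q,r\}$. Since $x$ is exceptional, the common value of the $y_j$ is zero, and all the $t_j$ equal $x$ in $S^1$. In particular $f$ has no zero on $C_i$, so $f(C_i)$ misses $R_i$. Fix $\delta>0$ such that $2\delta$ is less than $\ell$, $1-\ell$ and the distances in $S^1$ between $p$, $q$ and $r$. By compactness, any $F:X\to V$ uniformly close to $f$ has the following properties.
\begin{enumerate}
\item[(i)] $F(C_i)$ misses $R_i$ for each $i$.
\item[(ii)] If $F(t)=0$ and some $t_j$ equals $x\in\{p,q,r\}$, then all the $t_j$ are at distance less than $\delta$ from $x$ in $S^1$.
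\end{enumerate}
In the situation of (ii), exactly one of the $n$ arcs $[t_i,t_{i+1}]$ leaves the $\delta$-neighborhood of $x$. We call it the \emph{long arc}. It has length greater than $1-2\delta$ and contains the other two of $p,q,r$ in its interior. The remaining arcs have length less than $2\delta$.

Choose $\e>0$ so small that $f_\e=\Pi(y+\e g)$ is this close to $f$. Where $g_j=0$, the vector $y+\e g$ is nonnegative and nonzero, and its $j$th coordinate vanishes. Hence $f_\e$ misses $R_i$ on the face $g_j=0$ whenever $j\ne i$. In particular it has no zero on $\partial X$. Let $F$ be a smooth approximation to $f_\e$, close enough to retain these properties and to be homotopic to $f_\e$ as a map $\partial X\to V-\{0\}$. After subtracting a small constant, Sard's theorem lets us assume that $0$ is a regular value of $F$ and of its restriction to each $S_j$. Thus $Z=F^{-1}(0)$ is a closed $1$-manifold in the interior of $X$, transverse to the slices.

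The homotopy $\Pi(\tau y+\e g)$, $0\le\tau\le1$, has no zeros on $\partial S_1$. At $\tau=0$ it maps $S_1$ affinely onto a simplex with $0$ in its interior. Therefore $Z\cap S_1$ has an odd number of points.

Let $Z_i$ be the set of $t\in Z$ for which the open arc $(t_i,t_{i+1})$ contains at least two of $p,q,r$. These sets are pairwise disjoint and open in $Z$. They are also closed. Indeed, at a limit point of $Z_i$ the closed arc $[t_i,t_{i+1}]$ contains two of $p,q,r$. If neither endpoint is among these three points, the limit is in $Z_i$. Otherwise (ii) applies and this arc must be the long one, so the limit is again in $Z_i$. Hence each $Z_i$ is a closed $1$-manifold.

By (ii) the $Z_i$ cover $Z\cap S_1$, so $Z_i\cap S_1$ has an odd number of points for some $i$. The maps $t_j:Z_i\to S^1$ differ by continuous real functions, so they have the same degree mod 2. Thus $Z_i\cap S_j$ has an odd number of points for every $j$. By (ii) and the choice of $\delta$,
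$$Z\cap B_i^+=Z_i\cap S_{i+1},\qquad Z\cap B_i^-=Z_i\cap S_i.$$
It follows that $F$ has an odd number of zeros in $B_i$. But $F(\partial B_i)$ misses $R_i$, so $F/|F|:\partial B_i\to S^{n-2}$ is not onto and has degree zero. This is a contradiction.
\end{proof}

Suppose now that there are three exceptional points $p,q,r$. Apply Lemma \ref{key} with a point $z$ which maximizes $d(p,z)$. The first $i$-short point gives
$$\frac{d(p,z)}{a_i}=y_i<y_{i+1}=\frac{d(p,t_{i+2})}{a_{i+1}}\le\frac{d(p,z)}{a_{i+1}},$$
and the second gives the same inequality with $a_{i-1}$ in place of $a_{i+1}$. Hence
\begin{equation}\label{peak}
a_i>a_{i-1}\quad\text{and}\quad a_i>a_{i+1}.
\end{equation}
This is impossible when all the $a_j$ are equal, which proves the first statement of the theorem.

For the second statement, put $k=\lceil n/2\rceil\ge2$ and define $w:[0,1]\to\mathbb C$ by
$$w(0)=0,\qquad w(h)=h\,e^{2ki\log(2h)}\quad(0<h\le\tfrac12),\qquad w(1-h)=\overline{w(h)}.$$
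This is a Lipschitz function with $|w(h)|=\min(h,1-h)$.

\begin{lemma}\label{spiral}
There is $c>0$ such that for $0<\sigma\le1/k$,
$$Q(\sigma):=\sum_{j=1}^k|w(j\sigma)-w((j-1)\sigma)|^2-|w(k\sigma)|^2\ \ge\ c\sigma^2.$$
\end{lemma}

\begin{proof}
The first term of the sum is $\sigma^2$. If $\sigma>1/(k+1)$, then $Q(\sigma)\ge\sigma^2-(1-k\sigma)^2>0$. By continuity it suffices to show that $Q(\sigma)\ge\sigma^2$ for $\sigma\le1/(k+1)$. This will follow if we find $j\in\{2,\dots,k\}$ such that $|w(j\sigma)|\ge|w(k\sigma)|$ and the arguments of $w(j\sigma)$ and $w((j-1)\sigma)$ differ by some $\phi\in(\pi/2,3\pi/2)$.

If $k\sigma\le1/2$, take $j=k$. Then $\phi=2k\log\frac{k}{k-1}$ lies between $2$ and $4\log2$. Otherwise take $j$ with $(j-1)\sigma\le1/2<j\sigma$. The numbers $\alpha=(j-1)\sigma$ and $\beta=1-j\sigma$ are at most $1/2$ and have sum $1-\sigma$, so $1-2\sigma\le4\alpha\beta\le(1-\sigma)^2$. Therefore $\phi=-2k\log(4\alpha\beta)$ satisfies
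$$2<4k\sigma\le\phi\le2k\log\tfrac{k+1}{k-1}\le4\log3<3\pi/2.\qedhere$$
\end{proof}

For small $\theta>0$, let $K\subset\mathbb C\times\R$ be the knot which goes up the arc $I=\{(\theta w(h),h):0\le h\le1\}$ and down the segment $J=\{0\}\times[0,1]$. We claim that $(0,0)$ and $(0,1)$ are exceptional. The isometry $(\zeta,h)\mapsto(\bar\zeta,1-h)$ of $K$ exchanges them, so we only consider $(0,0)$.

Suppose $x_0,x_1,\dots,x_n$ is a regular $n$-gon of side $s$ with $x_0=x_n=(0,0)$. Let $h_j$ be the height of $x_j$, and let $b_j$ be the length of the horizontal projection of $x_{j-1}x_j$. Since $|w(h_j)|\le h_j\le ns$, we have $b_j=O(\theta s)$ and
$$|h_j-h_{j-1}|=s-b_j^2/(2s)+O(\theta^4s),$$
with constants depending only on $n$. The changes of height add up to zero, so for small $\theta$ there are as many ascending as descending edges. Thus $n=2k$, which disposes of odd $n$. By the cyclic order, the first $k$ edges ascend and the others descend, $x_1,\dots,x_{k-1}$ lie on $I$, and $x_{k+1},\dots,x_n$ lie on $J$. Hence $b_j=0$ for $j>k+1$, and
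\begin{equation}\label{balance}
b_1^2+\dots+b_k^2-b_{k+1}^2=O(\theta^4s^2).
\end{equation}
Put $\sigma=h_k/k\le1/k$. Then $\sigma=s+O(\theta^2s)$, and $h_j=j\sigma+O(\theta^2s)$ for $j\le k$. If $x_k\in J$, then $b_{k+1}=0$ and the left side of \eqref{balance} is at least $b_1^2=\theta^2\sigma^2+O(\theta^4s^2)$. If $x_k\in I$, it equals $\theta^2Q(\sigma)+O(\theta^4s^2)$. By Lemma \ref{spiral}, both cases contradict \eqref{balance} for small $\theta$. This completes the proof of Theorem \ref{main}.
\end{proof}

Lemma \ref{key} also applies to polygons with unequal sides. Call an index $i$ satisfying \eqref{peak} a \emph{peak} of $a$. Parts (b) and (c) below show that $a$-polygons exist on all knots exactly when the largest entry of $a$ is repeated.

\begin{theorem}\label{ratios}
Let $a=(a_1,\dots,a_n)$ be a list of $n\ge3$ positive numbers.
\begin{enumerate}
\item[(a)] If $a$ has no peak, then any continuous map from $S^1$ to a metric space has at most two exceptional points.
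\item[(b)] If the largest entry of $a$ occurs at least twice, then on any knot the vertices of $a$-polygons contain a dense open set.
\item[(c)] If the largest entry of $a$ occurs only once, then there is a knot in some Euclidean space which is inscribed by no $a$-polygon.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This was shown in deriving \eqref{peak}.

(b) Otherwise the exceptional points are dense in some open arc. Take a nondegenerate closed interval $I$ in this arc, and let $D>0$ be the diameter of $K(I)$. Among the pairs $x<z$ in $I$ with $d(x,z)=D$, choose one with $z-x$ minimal. Apply Lemma \ref{key} to $z$ and a sequence of exceptional points $p$ tending to $x$, with any choice of $q$ and $r$. Passing to a limit, we obtain an index $i$ and a point of $X$ with
$$x=t_{i+1}\le\dots\le t_{i+n}=z,\qquad y_j\ge y_i=D/a_i\quad\text{for all }j.$$
These $t_j$ are distinct, since all $y_j$ are positive. By hypothesis there is $j$ with $i<j<i+n$ and $a_j\ge a_i$. Then $d(t_j,t_{j+1})\ge D$. As $n\ge3$, the interval $[t_j,t_{j+1}]$ is properly contained in $[x,z]$, contrary to the choice of $x$ and $z$.

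(c) We use a variant of Assouad's embedding of snowflaked metrics \cite{As}. Let $3/4\le\rho<1$, choose $N$ with $2\rho^N\le1-\rho$, and put $L=2^{N+2}$. Index the standard basis of $\R^L$ by $\Z/L$. For $k\ge2$ define $u_k:S^1\to\R^L$ by sending $j/2^k$ to $e_j$ for $0\le j<2^k$, and joining the images of consecutive division points by quarter great circles at constant speed. Then $|u_k|=1$, and $u_k$ has Lipschitz constant $2^k\pi/2$.

Distinct division points with the same image are at least $L/2^k$ apart. Consequently $u_k(s)\perp u_k(t)$ whenever the distance $\delta$ from $s$ to $t$ in $S^1$ satisfies $2<2^k\delta\le L-2$. Let
$$K=\sum_{k\ge2}\rho^ku_k:\ S^1\to(\R^L)^N,$$
where the $k$th term is placed in the factor numbered $k$ modulo $N$.

Given $s\ne t$, define $m\ge3$ by $2<2^m\delta\le4$. The terms with $m\le k<m+N$ lie in different factors. They contribute to $K(s)-K(t)$ a vector of length $A\rho^m$, where $A^2=2(1-\rho^{2N})/(1-\rho^2)$. The terms with $k<m$ contribute at most $2\pi\rho^m\sum_{j\ge1}(2\rho)^{-j}\le4\pi\rho^m$. The remaining terms contribute at most $2\rho^{m+N}/(1-\rho)\le\rho^m$. Therefore
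$$(A-14)\rho^m\le d(s,t)\le(A+14)\rho^m.$$
Since $A\to\infty$ as $\rho\to1$, the map $K$ is a knot for $\rho$ near $1$.

Consider an $n$-gon on $K$ and its longest edge, with values $\delta$ and $m$ as above. The ends of some other edge are at least $\delta/(n-1)$ apart in $S^1$, so its value of $m$ is at most $m+n$. The ratio of the second longest edge to the longest is thus at least $\rho^n(A-14)/(A+14)$. This tends to $1$ as $\rho\to1$, so it eventually exceeds the corresponding ratio for $a$.
\end{proof}

The dimension in (c) depends on $a$. The next theorem shows that a counterexample to the question of Xu and Zhou already exists in $\R^3$. For triangles this is the lowest possible dimension, by \cite{Me,KK}. The knot is obtained by repeated corrugation in the manner of Nash \cite{Na} and Kuiper \cite{Ku}. Each corrugation runs along a convex surface, which keeps midpoints of chords away from the curve.

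\begin{theorem}\label{space}
There are a knot $K$ in $\R^3$ and a constant $c>0$ such that
\begin{equation}\label{mid}
|x+z-2y|\ge c\,|x-z|\qquad\text{for all }x,y,z\in K.
\end{equation}
For each $n\ge3$ there is a list $a$, with every entry less than the sum of the others, such that no $n$-gon with vertices on $K$, in any order, has sides proportional to $a$. In particular, $K$ contains no triangle similar to a sufficiently flat isosceles triangle.
\end{theorem}

\begin{proof}
We first deduce the other statements from \eqref{mid}. Take $a_1=1$, $a_2+\dots+a_{n-1}=1$ and $a_n=2-\delta$. A polygon with sides $sa_i$ has vertices $x,y,z$ with $|x-y|=s$, $|y-z|\le s$ and $|x-z|=(2-\delta)s$. The parallelogram law gives $|x+z-2y|^2\le4\delta s^2$, which contradicts \eqref{mid} for small $\delta>0$.

To construct $K$ we begin with a model curve. Put $u(s)=\sin2\pi s$ and $v=\bigl((u^2-1)/2,\,u\bigr)$. Then
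$$|v|\le1,\qquad|v'|^2=4\pi^2(1-u^4),\qquad|v''|^2=16\pi^4(4u^4-3u^2+1)\ge7\pi^4.$$
For small $\eta>0$ there is a number $\mu>1$, with $\mu=1+O(\eta^2)$, such that the strictly increasing function
$$m_1(s)=\int_0^s\sqrt{\mu^2-\eta^2|v'|^2}$$
satisfies $m_1(1)=1$. The curve $m=(m_1,\eta v)$ in $\R^3$ has constant speed $\mu$. The function $\Gamma(s)=m(s)-se_1$ has period $1$, and $M=\max|\Gamma|\le\eta+O(\eta^2)$. Put $\kappa(s)=|m''(s)|/\mu\ge\sqrt7\,\pi^2\eta/\mu$. Since $\sqrt7\,\pi^2>26>16\sqrt2$, we can fix $\eta$ so small that
\begin{equation}\label{const}
\min\bigl(2\pi,\ \min_s\kappa(s)\bigr)>16\sqrt2\,\mu M.
\end{equation}
For $s_0\in\R$, the linear form $L(\xi)=\xi_2-u(s_0)\xi_3$ has norm at most $\sqrt2$, and
\begin{equation}\label{convex}
L\bigl(m(s)-m(s_0)\bigr)=L\bigl(\Gamma(s)-\Gamma(s_0)\bigr)=\tfrac\eta2\bigl(u(s)-u(s_0)\bigr)^2\ge0.
\end{equation}

\begin{lemma}\label{model}
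If $m(s_+)+m(s_-)=2m(s_0)$, then $s_\pm=s_0\pm h$ for some $h\in\frac12\Z$.
\end{lemma}

\begin{proof}
By \eqref{convex} we have $u(s_\pm)=u(s_0)$. Hence $s_\pm=\sigma_\pm(s_0)$, where each $\sigma_\pm$ is a translation $s\mapsto s+j$ or a reflection $s\mapsto\frac12-s+j$, with $j\in\Z$. Since $m_1'$ is even and has period $\frac12$, the function $m_1$ commutes with $\sigma_\pm$ and fixes every point of $\frac14\Z$. Thus $b=m_1(s_0)$ satisfies $\sigma_+(b)+\sigma_-(b)=2b$. If both maps are translations, they are opposite and we are done. Otherwise this equation forces $b\in\frac14\Z$. Then $s_0=b$, so $s_++s_-=2s_0$ and $s_+-s_0\in\frac12\Z$.
\end{proof}

Let $G:S^1\to SO(3)$ be the Frenet frame of $m$, so that $m'=\mu Ge_1$ and $m''=\mu\kappa Ge_2$. Let $\gamma_0:S^1\to\R^3$ be a round circle of unit speed, with Frenet frame $E_0$. For a large integer $\lambda$ define
$$E_k(x)=E_{k-1}(x)G(\lambda^kx),\qquad
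\gamma_k(x)=\gamma_{k-1}(x)+\mu^{k-1}\lambda^{-k}E_{k-1}(x)\Gamma(\lambda^kx),$$
and let $K=\lim_k\gamma_k$. Put $\e=1/\lambda$. From now on the constants in $O(\cdot)$ may depend on $\eta$, but not on $k$, $\lambda$ or $x$.

For $j\le3$ the product rule gives $E_k^{(j)}=O(\lambda^{jk})$, and hence, for $j=1,2,3$,
$$(\gamma_k-\gamma_{k-1})^{(j)}=\mu^{k-1}\lambda^{(j-1)k}\bigl(E_{k-1}\Gamma^{(j)}(\lambda^kx)+O(\e)\bigr).$$
For $j=1$ the main term is $\mu^kE_ke_1-\mu^{k-1}E_{k-1}e_1$. These terms telescope, and the errors form a geometric series because $\mu>1$. Summing also for $j=2$ and $3$, we obtain
\begin{equation}\label{deriv}
\gamma_k'=\mu^k\bigl(E_ke_1+O(\e)\bigr),\quad
\gamma_k''=\mu^k\lambda^k\bigl(\kappa_kE_ke_2+O(\e)\bigr),\quad
\gamma_k'''=O(\mu^k\lambda^{2k}),
\end{equation}
where $\kappa_0=2\pi$ and $\kappa_k(x)=\kappa(\lambda^kx)$ for $k\ge1$. Moreover,
\begin{equation}\label{tail}
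|K-\gamma_k|\le\mu^k\lambda^{-k-1}\bigl(M+O(\e)\bigr).
\end{equation}

We claim that if $\lambda$ is large, then
\begin{equation}\label{claim}
|K(x_+)+K(x_-)-2K(x_0)|>\e^2\,|K(x_+)-K(x_-)|
\end{equation}
whenever $x_-,x_0,x_+\in S^1$ are not all equal. The case $x_+=x_-$ says that $K$ is injective, so the claim proves the theorem.

Suppose that \eqref{claim} fails for a sequence $\lambda\to\infty$; we pass to subsequences freely. Let $H>0$ be the largest distance in $S^1$ between the three parameters. By \eqref{tail}, $K$ tends uniformly to $\gamma_0$. A round circle does not contain the midpoint of any of its chords, so $H\to0$.

Choose $k\ge0$ with $\lambda^{-k-1}<H\le\lambda^{-k}$. We may assume that $\lambda^kH$ converges. If its limit is positive, then $k\ge1$, and we replace $k$ by $k-1$. In either case $h=\lambda^{k+1}H/2$ is bounded away from zero, and $\e h\to0$.

Lift the three parameters to an interval of length $H$. Put $s_0=\lambda^{k+1}x_0$ and $t_\pm=\lambda^{k+1}(x_\pm-x_0)$, so that $\{t_-,0,t_+\}$ has diameter $2h$. Consider the rescaled curve
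$$P(t)=\mu^{-k}\lambda^{k+1}E_k(x_0)^{-1}\bigl(K(x_0+\lambda^{-k-1}t)-\gamma_k(x_0)\bigr).$$
Write $K=\gamma_k+(\gamma_{k+1}-\gamma_k)+(K-\gamma_{k+1})$, and expand $\gamma_k$ and $E_k$ at $x_0$. By \eqref{deriv} and \eqref{tail}, for $|t|\le2h$,
\begin{equation}\label{expand}
P(t)=t(e_1+\xi)+\tfrac12\e\kappa_k(x_0)t^2e_2+(I+\e t\Omega)\Gamma(s_0+t)+r(t)+o(\e h^2).
\end{equation}
Here the vector $\xi=O(\e)$ and the matrix $\Omega=O(1)$ do not depend on $t$, and $|r(t)|\le\e\mu M$. The error term collects terms of orders $\e^2$, $\e^2h^2$ and $\e^2h^3$.

In particular $P(t)=m(s_0+t)-s_0e_1+O(\e h^2)$, so $|P(t_+)-P(t_-)|=O(h)$. The failure of \eqref{claim} therefore gives
\begin{equation}\label{small}
P(t_+)+P(t_-)-2P(0)=O(\e^2h)=o(\e h^2),
\end{equation}
and hence
\begin{equation}\label{zeroth}
m(s_0+t_+)+m(s_0+t_-)-2m(s_0)=O(\e h^2).
\end{equation}
We assert that
\begin{equation}\label{sym}
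\liminf h\ge\tfrac12,\qquad t_++t_-=o(h),\qquad\Gamma(s_0+t_+)-\Gamma(s_0+t_-)=o(h).
\end{equation}
If $h\to\infty$, this follows from \eqref{zeroth}, since $\Gamma$ is bounded and $\e h^2=o(h)$. If $h$ is bounded, we may assume that $t_+$, $t_-$ and $s_0$ modulo $1$ converge, and apply Lemma \ref{model} to the limit of \eqref{zeroth}. It shows that $t_++t_-\to0$ and that $t_+-t_-$ tends to a nonzero integer. This gives \eqref{sym}, because $\Gamma$ has period $1$.

Finally, substitute \eqref{expand} in the left side of \eqref{small} and apply $L$. The terms in $e_1$ vanish. By \eqref{sym}, both
$$(t_++t_-)\,\xi\qquad\text{and}\qquad\e\Omega\bigl(t_+\Gamma(s_0+t_+)+t_-\Gamma(s_0+t_-)\bigr)$$
are $o(\e h^2)$, and $t_+^2+t_-^2=2h^2+o(h^2)$. The remaining terms in $\Gamma$ contribute a nonnegative amount by \eqref{convex}, and those in $r$ contribute at least $-4\sqrt2\,\e\mu M$. Thus
$$L\bigl(P(t_+)+P(t_-)-2P(0)\bigr)\ge\e\bigl(\kappa_k(x_0)h^2-4\sqrt2\,\mu M\bigr)-o(\e h^2).$$
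By \eqref{const} and $\liminf h\ge\frac12$, the right side eventually exceeds a fixed positive multiple of $\e h^2$. This contradicts \eqref{small} and completes the proof of Theorem \ref{space}.
\end{proof}

\begin{remark}
Theorem \ref{ratios}(a) contains both theorems of \cite{Wu}. Suppose that $K:S^1\to\R^m$ has a continuous nonzero derivative near $x_0$ and takes the value $K(x_0)$ only once. All points near $x_0$ then have these properties, so there are regular $n$-gons with a vertex tending to $x_0$. They cannot shrink to $x_0$, since on a short, nearly straight arc the closing edge would be about $n-1$ times as long as the others. A subsequence therefore converges to a regular $n$-gon with vertex $x_0$.

Schwartz \cite{Sc} points out that Meyerson's bound of two exceptions was not known for any fixed shape other than the equilateral triangle. Theorem \ref{ratios}(a) gives it, in any metric space, for each isosceles triangle whose base is no longer than its legs.
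\end{remark}

We do not determine how large the exceptional set in Theorem \ref{ratios}(b) can be when $a$ has a peak. Nor do we settle the problem of side ratios in a fixed dimension.

\begin{question}
For a given $m$, which lists $a$ occur on every knot in $\R^m$?
\end{question}

Theorem \ref{ratios} identifies the lists which work for all $m$, and Theorem \ref{space} shows that the polygon inequalities are not sufficient for any $m\ge3$.

\end{document}
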